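\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Faces of Cones and Finite-Dimensional Realizations]{Faces of Cones and Finite-Dimensional Realizations of Smallest Operator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

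\begin{document}

\begin{abstract}
The semidefinite test of Ben-Tal and Nemirovski certifies that a polyhedral cone lies in a spectrahedron. Fritz, Netzer and Thom showed that the test is exact for all spectrahedra only when the cone is a simplex. Their underlying theorem says that the smallest operator system of any other polyhedral cone has no realization by matrices. We give a short proof of this theorem by linear algebra. One $2\times2$ block matrix shows that a realization forces the linear span to commute with intersections of faces, and among polyhedral cones only simplices have this property. The argument treats all dimensions at once and uses only the second matrix level.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Deciding whether a polyhedron lies inside a spectrahedron is a hard problem, which arises for instance in robust stability analysis. For the cube, Ben-Tal and Nemirovski \cite{BN} gave a sufficient condition that can be checked by semidefinite programming. Helton, Klep and McCullough \cite{HKM} extended it to arbitrary spectrahedra, and showed that it expresses inclusion at all matrix levels. Fritz, Netzer and Thom then determined the polyhedral cones $C$ for which the condition is always necessary. By their main result \cite[Theorem 4.7]{FNT}, the smallest operator system $C^{\min}$ has a finite-dimensional realization exactly when $C$ is a simplex, and this is also the only case in which $C^{\min}$ equals the largest system $C^{\max}$.

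The proof in \cite{FNT} starts from a general criterion for realizability, obtained by matricial separation and compactness. It then computes the so-called essential boundary for the cone over a square, passes to polygons with projective transformations and a family of ellipses, and ends with an induction over facets and vertex figures. The assertion on $C^{\min}=C^{\max}$ has since been extended to non-polyhedral cones \cite{PSS,ALPP}, and Huber and Netzer \cite{HN} gave it an elementary proof at the second matrix level, again by a planar computation and induction. These results show that one particular matrix pencil fails to define $C^{\min}$, whereas non-realizability requires that all of them fail. In the latter direction, Evert and Graham \cite{EG} construct infinitely many free extreme points over polygons from inscribed ellipses, and lift them along faces. Netzer \cite{Ne} shows that $C^{\min}$ is not even subhomogeneous for many polyhedral cones, although it is for the cone over a square.

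The proof given here needs no separation theorem, no theory of extreme points, and no reduction to polygons. We show first that if $C^{\min}$ is realizable, then
\begin{equation}\label{spans}
\spn F\cap\spn G=\spn(F\cap G)\qquad\text{for all faces $F,G$ of $C$}
\end{equation}
(Proposition \ref{obstruction}). We then check that a polyhedral cone satisfying \eqref{spans} is a simplex (Lemma \ref{geometry}). Both assertions of the theorem follow (Theorem \ref{main}), and the last section derives the consequence for inclusion testing (Corollary \ref{testing}).

Two of the ingredients have precedents. A positive semidefinite matrix stays so under small Hermitian perturbations that vanish on its kernel. This fact underlies the description of faces of spectrahedra by Ramana and Goldman \cite{RG}, and it is the usual way to dilate a point of a free spectrahedron \cite{EHKM,EH}. Moreover, for the square our block matrix is the pair of Pauli matrices used in \cite{HN}, with one of the two scaled down. To our knowledge, the passage through \eqref{spans} is new.

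We now fix notation, mostly following \cite{FNT}. We write $\Her_s$ for the complex Hermitian $s\times s$ matrices, and $P\geqslant0$ if $P$ is positive semidefinite. A tuple in $\Her_s^d$ is also read as an $s\times s$ matrix with entries in $\C^d$. For $v\in\R^d$ and $P\in\Her_s$ we put $v\otimes P=(v_1P,\ldots,v_dP)$.

\begin{definition}
For $M\in\Her_r^d$ and $A\in\Her_s^d$, let $M(A)=\sum_iM_i\otimes A_i$. In particular, $M(x)=\sum_ix_iM_i$ for $x\in\R^d$. The \emph{free spectrahedron} of the pencil $M$ consists of the cones
\[
\cS_s(M)=\{A\in\Her_s^d\mid M(A)\geqslant0\},\qquad s\geq1.
\]
\end{definition}

As in \cite{FNT}, $C\subseteq\R^d$ always denotes a closed convex cone that is salient, meaning $C\cap-C=\{0\}$, and has a fixed interior point $u$. It is a \emph{simplex} if it is generated by a basis of $\R^d$. A \emph{face} of $C$ is a convex subcone $F$ such that $x,y\in C$ and $x+y\in F$ imply $x,y\in F$. Intersections of faces are faces, and $\spn F=F-F$.

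\begin{definition}
The \emph{smallest} and the \emph{largest operator system} of $C$ have the levels
\begin{align*}
C_s^{\min}&=\Big\{\sum_{k=1}^n v_k\otimes P_k\Bigm| n\geq1,\ v_k\in C,\ 0\leqslant P_k\in\Her_s\Big\},\\
C_s^{\max}&=\big\{A\in\Her_s^d\bigm|(\xi^*A_1\xi,\ldots,\xi^*A_d\xi)\in C\text{ for all }\xi\in\C^s\big\}.
\end{align*}
Such a system is \emph{finite-dimensional realizable} if there are $r\geq1$ and $M\in\Her_r^d$ with $M(u)=I_r$ such that its $s$-th level equals $\cS_s(M)$ for every $s$.
\end{definition}

Clearly $C_s^{\min}\subseteq C_s^{\max}$, and all these notions are compatible with linear changes of coordinates in $\R^d$.

\section{An Obstruction to Finite-Dimensional Realizations}

The following proposition is the core of the proof. The cone need not be polyhedral here.

\begin{proposition}\label{obstruction}
If $C_2^{\min}=\cS_2(M)$ for some $M\in\Her_r^d$, then $C$ satisfies \eqref{spans}.
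\end{proposition}

\begin{proof}
For $x\in C$ we have $x\otimes I_2\in\cS_2(M)$, and hence $M(x)\geqslant0$. Only the inclusion ``$\subseteq$'' in \eqref{spans} needs proof, so let $b\in\spn F\cap\spn G$. Write
\[
b=a'-a''=c'-c''\qquad\text{with } a',a''\in F,\quad c',c''\in G,
\]
and put $a=a'+a''\in F$ and $c=c'+c''\in G$. A vector in $\ker M(a)$ is annihilated by the positive semidefinite summands $M(a')$ and $M(a'')$, and thus by $M(b)$. In the same way, $\ker M(c)\subseteq\ker M(b)$. So the Hermitian matrices
\[
D=\begin{pmatrix}M(a)&0\\0&M(c)\end{pmatrix},\qquad
B=\begin{pmatrix}0&M(b)\\M(b)&0\end{pmatrix}
\]
both vanish on $\ker D$. Since $D$ is positive definite on the finite-dimensional space $(\ker D)^\perp$, there is $\varepsilon>0$ with $D+\varepsilon B\geqslant0$. After exchanging the two tensor factors, this says that
\begin{equation}\label{block}
X=\begin{pmatrix}a&\varepsilon b\\ \varepsilon b&c\end{pmatrix}\in\cS_2(M).
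\end{equation}

By assumption, $X=\sum_kv_k\otimes P_k$ with $v_k\in C$ and $P_k\geqslant0$. Comparing entries gives
\[
a=\sum_k(P_k)_{11}v_k,\qquad c=\sum_k(P_k)_{22}v_k,\qquad
\varepsilon b=\sum_k\operatorname{Re}(P_k)_{12}\,v_k.
\]
If $(P_k)_{12}\neq0$, then both diagonal entries of $P_k$ are positive. As $F$ and $G$ are faces, the first two equations then give $v_k\in F\cap G$. The third one now shows that $b\in\spn(F\cap G)$.
\end{proof}

\begin{example}
Let $C=\{x\in\R^3\mid |x_1|,|x_2|\leq x_3\}$ be the cone over the square. The opposite facets given by $x_1=x_3$ and $x_1=-x_3$ meet only in the origin, but both of their spans contain $b=(0,1,0)$. With $a=(1,0,1)$ and $c=(-1,0,1)$, the matrix in \eqref{block} is the tuple
\[
\left(\begin{pmatrix}1&0\\0&-1\end{pmatrix},\begin{pmatrix}0&\varepsilon\\ \varepsilon&0\end{pmatrix},\begin{pmatrix}1&0\\0&1\end{pmatrix}\right).
\]
It lies outside $C_2^{\min}$ for every $\varepsilon>0$. Yet each free spectrahedron whose first level contains $C$ contains this tuple once $\varepsilon$ is small enough. For $\varepsilon=1$ it is the tuple from \cite{HN}.
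\end{example}

\section{The Smallest Operator System of a Polyhedral Cone}

From now on $C$ is polyhedral, and we fix a description
\[
C=\{x\in\R^d\mid\ell_1(x)\geq0,\ldots,\ell_m(x)\geq0\}
\]
by linear functionals, with $m$ minimal and $\ell_i(u)=1$ for all $i$. We use the standard fact that the facet $F_i=C\cap\ker\ell_i$ spans $\ker\ell_i$. (By minimality, some point violates only the $i$-th inequality. The segment from $u$ to this point crosses $\ker\ell_i$ where all other inequalities are strict, so $F_i$ has interior in $\ker\ell_i$.)

\begin{lemma}\label{geometry}
A polyhedral cone $C$ that satisfies \eqref{spans} is a simplex.
\end{lemma}

\begin{proof}
Since $C$ is salient, the $\ell_i$ span the dual space of $\R^d$. After renumbering and changing coordinates, we have $\ell_i(x)=x_i$ for $i=1,\ldots,d$, and so $C\subseteq\R^d_{\geq0}$. Let $e_j$ be a standard basis vector. Repeated use of \eqref{spans} gives
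\[
\spn(C\cap\R e_j)=\spn\bigcap_{i\leq d,\ i\neq j}F_i=\bigcap_{i\leq d,\ i\neq j}\ker\ell_i=\R e_j.
\]
Thus $C$ contains a nonzero multiple of $e_j$, which must be a positive one. This holds for every $j$, so $C=\R^d_{\geq0}$.
\end{proof}

The equivalence of the first three conditions below is \cite[Theorem 4.7]{FNT}.

\begin{theorem}\label{main}
For a salient polyhedral cone $C\subseteq\R^d$ with interior point $u$, the following are equivalent:
\begin{itemize}
\item[(i)] $C$ is a simplex.
\item[(ii)] $C^{\min}=C^{\max}$.
\item[(iii)] $C^{\min}$ is finite-dimensional realizable.
\item[(iv)] $C_2^{\min}=\cS_2(M)$ for some $r\geq1$ and $M\in\Her_r^d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): We may take $C=\R^d_{\geq0}$. If $A\in C_s^{\max}$, then all $A_i\geqslant0$, and therefore $A=\sum_ie_i\otimes A_i\in C_s^{\min}$.

(ii)$\Rightarrow$(iii): Let $M(x)=\diag(\ell_1(x),\ldots,\ell_m(x))$, so that $M(u)=I_m$. A tuple $A$ lies in $\cS_s(M)$ if and only if $\ell_i(\xi^*A_1\xi,\ldots,\xi^*A_d\xi)\geq0$ for all $i$ and all $\xi\in\C^s$. Hence $M$ realizes $C^{\max}$, which equals $C^{\min}$.

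(iii)$\Rightarrow$(iv) holds by definition.

(iv)$\Rightarrow$(i): Combine Proposition \ref{obstruction} and Lemma \ref{geometry}.
\end{proof}

\begin{remark}
(i) The finite size of $M$ is used only in the choice of $\varepsilon$ in \eqref{block}. On an infinite-dimensional Hilbert space, where every operator system has a realization, $D$ need not be bounded below on $(\ker D)^\perp$.

(ii) Proposition \ref{obstruction} also excludes many non-polyhedral cones, such as every cone in $\R^3$ with two $2$-dimensional faces that meet only in the origin. The circular cone satisfies \eqref{spans}, in accordance with the realization of its smallest system recalled in \cite[Example 4.10]{FNT}.
\end{remark}

\section{Testing Inclusion of Spectrahedra}

Let $M\in\Her_r^d$ and $N\in\Her_t^d$ satisfy $M(u)=I_r$ and $N(u)=I_t$. The inclusion problem and its semidefinite strengthening from \cite{BN,HKM} read as follows.

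\begin{problem}\label{inclusion}
Decide whether $\cS_1(M)\subseteq\cS_1(N)$.
\end{problem}

\begin{problem}\label{certificate}
Decide whether there are finitely many complex $r\times t$ matrices $V_j$ such that $N(x)=\sum_jV_j^*M(x)V_j$ for all $x\in\R^d$.
\end{problem}

Given such $V_j$, we have $N(A)=\sum_j(V_j\otimes I_s)^*M(A)(V_j\otimes I_s)$ for all $A\in\Her_s^d$. So a positive answer to Problem \ref{certificate} yields $\cS_s(M)\subseteq\cS_s(N)$ for every $s$. We now recover \cite[Corollary 5.3]{FNT}, with counterexamples of size $t=2$. The separation step in the proof is that of Effros and Winkler \cite{EW}, which we carry out directly.

\begin{corollary}\label{testing}
Suppose that $C=\cS_1(M)$ is a salient polyhedral cone. If $C$ is a simplex, then Problems \ref{inclusion} and \ref{certificate} have the same answer for every $N$. Otherwise there is $N\in\Her_2^d$ with $N(u)=I_2$ for which the first answer is positive and the second is negative.
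\end{corollary}

\begin{proof}
In the simplex case we may take $C=\R^d_{\geq0}$. If $C\subseteq\cS_1(N)$, then all $M_i$ and $N_i$ are positive semidefinite. The point $\sum_{k\neq i}e_k$ lies on the boundary of $C$, so $\sum_{k\neq i}M_k$ has a kernel vector $\xi_i\neq0$. It is annihilated by each $M_k$ with $k\neq i$, and not by $M_i$, because $M(u)=I_r$. After scaling, $\xi_i^*M_k\xi_i=\delta_{ik}$. Write $N_i=\sum_p\eta_{ip}\eta_{ip}^*$ with $\eta_{ip}\in\C^t$. Then the matrices $V_{ip}=\xi_i\eta_{ip}^*$ satisfy $\sum_{i,p}V_{ip}^*M_kV_{ip}=N_k$ for all $k$.

Now suppose that $C$ is not a simplex. We have $C_2^{\min}\subseteq\cS_2(M)$, and by Theorem \ref{main} there is some $X\in\cS_2(M)\setminus C_2^{\min}$. The cone $C_2^{\min}$ is closed. Indeed, if $v_1,\ldots,v_n\neq0$ generate $C$, its elements are the sums $\sum_{k=1}^nv_k\otimes P_k$ with $P_k\geqslant0$. The functional $\ell=\ell_1+\cdots+\ell_m$ is positive on each $v_k$, and applying it shows that the $P_k$ stay bounded when the sum does.

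So some linear functional is nonnegative on $C_2^{\min}$ and negative at $X$. We can write it as
\[
A\longmapsto\sum_i\tr(N_i^TA_i)=\omega^*N(A)\,\omega,\qquad\omega=e_1\otimes e_1+e_2\otimes e_2\in\C^2\otimes\C^2,
\]
with $N\in\Her_2^d$. Evaluating at the tuples $x\otimes P$ gives $C\subseteq\cS_1(N)$, and evaluating at $X$ gives $X\notin\cS_2(N)$. Both properties persist if we add $\delta\ell(x)I_2$ to $N(x)$ for small $\delta>0$, which makes $N(u)$ positive definite. They also persist if we then multiply by $N(u)^{-1/2}$ on both sides, which gives $N(u)=I_2$. Thus $\cS_1(M)\subseteq\cS_1(N)$ but $\cS_2(M)\not\subseteq\cS_2(N)$, and Problem \ref{certificate} has a negative answer.
\end{proof}

\end{document}
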